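# Two-torsion in the link splitting deformation of Khovanov homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shumakovitch conjectured that the integral Khovanov homology of a link has 2-torsion unless the link is a forest of unknots. Cheng recently proved this for knots, using a spectral sequence to knot Floer homology. We prove a version for all links, in which the Khovanov complex is deformed to finite order in the direction found by Batson and Seed. A link is a forest of unknots if and only if none of these deformations has 2-torsion, and the order required is bounded by the splitting number and by the homological width. We also show that 2-torsion in the $y$-ified homologies of a two-component link and its mirror distinguishes the unlink and the Hopf link from all other such links. The conjecture itself, which asks for torsion at order zero, is left open.

**Contents.** 1. Introduction. 2. Background I: Khovanov homology and 2-torsion. 3. Background II: The link splitting deformation. 4. Torsion in the deformed complexes.

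## 1. Introduction

Khovanov homology [Kh] is easy to define, but much of what is known about its topological content has been imported from Floer theory. Alishahi and Dowlin [AD] related it to knot Floer homology at the level of tangles. Dowlin [Do] constructed a spectral sequence between the two theories over $\mathbb Q$, and Nahm [Na] constructed one over $\mathbb F_2$. Cheng [Ch] has used the latter, together with Wang's theorem on the next-to-top Alexander grading [Wa], to prove the following conjecture for knots. A *forest of unknots* is a link built from unknots and Hopf links by connected sums and split unions.

**Conjecture 1.1** (Shumakovitch [Sh]). *If $Kh(L;\mathbb Z)$ has no 2-torsion, then $L$ is a forest of unknots.*

Earlier work covers alternating links [Sh], many adequate links [AP], and knots of unknotting number one [GW]. To pass from knots to links, it is natural to use the spectral sequence of Batson and Seed [BS], which runs from the Khovanov homology of a link to that of its components. Its differentials could, however, cancel classes without leaving any torsion behind. We show that the first nonzero differential cannot do this, and obtain a characterization of forests of unknots by 2-torsion which holds for all links.

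### 1.1. Deformations of finite order

Let $L=K_1\cup\dots\cup K_\ell$, and let $(C,d)$ be the integral Khovanov complex of a diagram of $L$. Put $S=\mathbb Z[y_1,\dots,y_\ell]$ and $\mathfrak m=(y_1,\dots,y_\ell)$. The Batson–Seed complex, also called the $y$-ified Khovanov complex [Sa], has the form
$$\mathcal C(L)=\Big(C\otimes S,\; d+\sum_i y_i\xi_i\Big).$$
We define the *Khovanov homology of order $n$* by
$$Kh_{(n)}(L)=H\big(\mathcal C(L)/\mathfrak m^{n+1}\mathcal C(L)\big).$$
This is a finitely generated abelian group, and $Kh_{(0)}(L)=Kh(L;\mathbb Z)$.

Let $\operatorname{sp}(L)$ be the least number of crossing changes between different components needed to turn $L$ into the split union of its components. Let $w(L)$ be the width of $Kh(L;\mathbb Q)$, that is, the number of consecutive diagonals needed to contain its support.

**Theorem 1.2.** *If $L$ is a forest of unknots, then $Kh_{(n)}(L)$ is free abelian for all $n$. If $L$ is any other link, then either $Kh(L;\mathbb Z)$ has 2-torsion, or $Kh_{(n)}(L)$ has 2-torsion for some $n$ with*
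$$1\le n\le \min\{\operatorname{sp}(L),\,w(L)-2\}.$$

The main step is a divisibility statement. If $V=Kh(L;\mathbb Z_{(2)})$ is free, then $\mathcal C(L)\otimes\mathbb Z_{(2)}$ is homotopy equivalent to a complex
$$(V\otimes S,\ \delta_1+\delta_2+\cdots),$$
where $\delta_r$ is homogeneous of degree $r$ in the $y_i$.

**Theorem 1.3.** *Suppose that $Kh(L;\mathbb Z)$ has no 2-torsion. Then the first nonzero $\delta_r$, if there is one, is divisible by $2$.*

**Corollary 1.4.** *Suppose $L$ is a counterexample to Conjecture 1.1. Then the spectral sequence of the $\mathfrak m$-adic filtration on $\mathcal C(L)$ has a nonzero differential over $\mathbb Q$, on a strictly earlier page than any nonzero differential over $\mathbb F_2$.*

### 1.2. Links with two components

When $\ell=2$ the deformation depends only on $y=y_1-y_2$, and we write
$$yKh(L)=H(C[y],\,d+y\xi_1).$$
In this case there is a statement with no truncation. Let $\overline L$ denote the mirror of $L$.

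**Theorem 1.5.** *A two-component link $L$ is the unlink or a Hopf link if and only if neither $yKh(L)$ nor $yKh(\overline L)$ has 2-torsion.*

### 1.3. Connections

Both proofs use chain maps of the form
$$\nabla_i=2x_i\frac{\partial}{\partial y_i}-G_i,$$
where $x_i$ is the action of a basepoint on $K_i$. These are one-component versions of the operator $F_2$ of Gorsky, Hogancamp and Mellit [GHM] and of its Khovanov analogue, Sano's operator $\mathbf e$ [Sa]. Those operators involve all the components at once, and we need to separate them.

Theorem 1.3 comes from comparing $\nabla_i$ with Shumakovitch's operator $\nu$ [Sh]. That absence of 2-torsion makes the basepoint action free was also exploited by Gujral and Wang [GW]. The trace argument in the proof of Theorem 1.5 is an elementary case of the idea behind Gabber's theorem on characteristic varieties [Ga]. The topological input consists of the theorems of Cheng and of Xie and Zhang, quoted in Section 2.3.

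Our results fall short of Conjecture 1.1, because we do not show that the torsion is always present at order zero. Remark 4.6 explains why the operators used here cannot show this on their own.

### 1.4. Organization

Section 2 fixes conventions for Khovanov homology and states the detection theorems we use. Section 3 reviews the Batson–Seed complex. Section 4 constructs the operators $\nabla_i$ and proves the theorems.

## 2. Background I: Khovanov homology and 2-torsion

### 2.1. The cube of resolutions

Let $D$ be an oriented link diagram. For a set $I$ of crossings, let $D_I$ be the resolution with the 1-smoothing exactly at $I$. Let $\mathcal F(D_I)$ be the tensor product of one copy of $\mathbb Z[X]/(X^2)$ for each circle of $D_I$. Changing the smoothing at a crossing $c$, in either direction, gives a saddle map $S_c$. It is either the multiplication $m$ or the comultiplication
$$\Delta(1)=1\otimes X+X\otimes 1,\qquad \Delta(X)=X\otimes X.$$
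Saddle maps at different crossings commute.

To keep track of signs, take an exterior algebra with one generator $\theta_c$ for each crossing. Let $\theta_I$ be its monomial basis and let $\iota_c$ be the contraction dual to $\theta_c$. Set
$$C=\bigoplus_I\mathcal F(D_I)\otimes\theta_I,\qquad d=\sum_c S_c\otimes(\theta_c\wedge\,\cdot\,),\qquad h_c=S_c\otimes\iota_c .$$
For an edge $e$ of $D$, let $X_e$ be multiplication by $X$ on the circle containing $e$.

We write $(t,q)$ for the homological and quantum gradings. The maps $d$, $X_e$ and $h_c$ have bidegrees $(1,0)$, $(0,-2)$ and $(-1,-2)$. The diagonals are the level sets of $q-2t$, and adjacent diagonals differ by $2$.

The $h_c$ are the dot-sliding homotopies of [HN, BS]. Brackets denote graded commutators.

**Lemma 2.1.** *The maps $h_c$ anticommute, square to zero, and commute with every $X_e$. If $e$ and $e'$ are opposite edges at $c$, then*
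$$[d,h_c]=X_e+X_{e'},\qquad (X_e-X_{e'})\,h_c=0 .$$

*Proof.* The first sentence follows from the definitions, as does the identity $[d,h_c]=S_cS_c$.

In either smoothing at $c$, the edges $e$ and $e'$ lie on different local arcs. If these arcs lie on different circles, then $S_cS_c=\Delta m=X_e+X_{e'}$. If they lie on the same circle, then $S_cS_c=m\Delta=2X=X_e+X_{e'}$.

Finally, $X_e-X_{e'}$ commutes with $S_c$ and vanishes on either its source or its target. ∎

### 2.2. Shumakovitch's operator

On $C\otimes\mathbb F_2$, let $\nu$ be the sum of the operators $\partial/\partial X$ over the circles of each resolution.

**Lemma 2.2** ([Sh]). *Over $\mathbb F_2$, the map $\nu$ commutes with $d$ and with every $h_c$, and $\nu X_e+X_e\nu=1$.*

*Proof.* A check on basis elements shows that $\nu$ commutes with $m$ and $\Delta$ modulo 2. The last identity holds on the tensor factor of the circle containing $e$, and the other factors contribute nothing. ∎

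If $x$ is an endomorphism of a module $M$ with $x^2=0$, we write
$$\mathsf h(M)=\ker x/\operatorname{im}x .$$
For a $\mathbb Q$-vector space, $\mathsf h(M)=0$ means that $M$ is free over $\mathbb Q[x]/(x^2)$.

### 2.3. Detection results

**Theorem 2.3** (Cheng [Ch, Theorem 1.1]). *If $K$ is a nontrivial knot, then $Kh(K;\mathbb Z)$ has a $\mathbb Z/2$ summand.*

**Theorem 2.4** (Xie–Zhang [XZ]). *If $L$ has $\ell$ components and $\dim Kh(L;\mathbb F_2)=2^\ell$, then $L$ is a forest of unknots.*

Conversely, the integral Khovanov homology of a forest of unknots is free of rank $2^\ell$. Indeed, adding a split unknot or taking a connected sum with a Hopf link replaces Khovanov homology by two shifted copies of itself; see [AP].

## 3. Background II: The link splitting deformation

### 3.1. The complex

Choose a checkerboard coloring of $D$. Put $\epsilon(e)=1$ if the region to the left of the edge $e$ is black, and $\epsilon(e)=-1$ otherwise. Let $x_e=\epsilon(e)X_e$. The sign $\epsilon$ changes each time a strand passes through a crossing. The two outgoing edges at a crossing also have opposite signs.

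A *passage* $p$ is a crossing $c$ together with one of its two strands. If this strand enters along $e$ and leaves along $e'$, put $\chi_p=\epsilon(e')h_c$. Lemma 2.1 becomes
$$[d,\chi_p]=x_{e'}-x_e,\qquad (x_e+x_{e'})\,\chi_p=0. \tag{3.1}$$

Let $\xi_i$ be the sum of the $\chi_p$ over all passages of $K_i$. By (3.1), $[d,\xi_i]=0$. The $\xi_i$ anticommute and square to zero, so
$$\mathcal D=d+\sum_i y_i\xi_i$$
is a differential on $C\otimes S$. This defines $\mathcal C(L)$. We give each $y_i$ bidegree $(2,2)$, so that $\mathcal D$ has bidegree $(1,0)$.

The two passages at a crossing have opposite signs. Hence the coefficient of $h_c$ in $\mathcal D$ is $\pm(y_i-y_j)$, where $K_i$ and $K_j$ are the components meeting at $c$. This coefficient does not depend on which strand is on top. Note also that $\sum_i\xi_i=0$.

**Theorem 3.1** (Batson–Seed [BS]; see also [Sa]). *Up to $S$-linear chain homotopy equivalence, $\mathcal C(L)$ does not depend on the diagram.*

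We fix an edge on each $K_i$ and write $x_i$ for the corresponding operator $x_e$. It commutes with $\mathcal D$. By Lemma 2.2, $\nu$ commutes with $\mathcal D$ modulo 2.

**Lemma 3.2.** *Let $M$ be $Kh(L;\mathbb Z)$, or $yKh(L)$ when $\ell=2$. If $M$ has no 2-torsion, then $\mathsf h(M\otimes\mathbb Q)=0$ for each $x_i$.*

*Proof.* In each homological degree, $M\otimes\mathbb Z_{(2)}$ is free of finite rank. By the universal coefficient theorem, $M\otimes\mathbb F_2$ is the homology with $\mathbb F_2$ coefficients, so $\nu$ acts on it. Lemma 2.2 gives $\mathsf h(M\otimes\mathbb F_2)=0$. In each homological degree the rank of $x_i$ over $\mathbb Q$ is at least its rank over $\mathbb F_2$, so $\mathsf h(M\otimes\mathbb Q)=0$. ∎

### 3.2. Crossing changes and mirrors

Let $L_0$ be the split union of the $K_i$. For a split diagram of $L_0$ we have $\mathcal D=d$. The next lemma is due to Batson and Seed. We include the proof because we need the degree of $\Pi$.

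**Lemma 3.3.** *There are $S$-linear chain maps $f:\mathcal C(L)\to\mathcal C(L_0)$ and $g:\mathcal C(L_0)\to\mathcal C(L)$ such that both composites are homotopic to multiplication by $\Pi$. Here $\Pi$ is a product of $\operatorname{sp}(L)$ linear forms $y_i-y_j$ with $i\neq j$.*

*Proof.* Let $c$ be a crossing between different components, and let $u$ be the coefficient of $h_c$ in $\mathcal D$. Let $C_A$ and $C_B$ be the parts of the complex with the 0-smoothing and the 1-smoothing at $c$. Let $\partial$ be the part of the differential coming from the other crossings. On $C_A\oplus C_B$, the differentials before and after changing $c$ are
$$\begin{pmatrix}\partial&uS_c\\ S_c&-\partial\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}-\partial&S_c\\ uS_c&\partial\end{pmatrix}.$$
Let $\sigma=\pm1$ be the parity of the number of 1-smoothings away from $c$. It anticommutes with $\partial$ and commutes with $S_c$. Therefore $\operatorname{diag}(\sigma,u\sigma)$ is a chain map from the first complex to the second, and $\operatorname{diag}(u\sigma,\sigma)$ is a chain map back. Both composites equal $u$.

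Now compose these maps along a shortest splitting sequence, using Theorem 3.1 between crossing changes. ∎

**Corollary 3.4.** *Let $\mathbb F$ be a field.*

1. *If the $y_i$ are specialized to distinct elements of an extension of $\mathbb F$, then the homology of $\mathcal C(L)$ has dimension $\prod_i\dim Kh(K_i;\mathbb F)$.*
2. *If $\dim Kh(L;\mathbb F_2)=\prod_i\dim Kh(K_i;\mathbb Q)$, then $L$ is a forest of unknots.*

*Proof.* Part (1) holds because $\Pi$ becomes invertible. The specialized complex is filtered by $q$, and the associated graded differential is $d$. Taking the extension $\mathbb F_2(y_1,\dots,y_\ell)$, we get
$$\dim Kh(L;\mathbb F_2)\ \ge\ \prod_i\dim Kh(K_i;\mathbb F_2)\ \ge\ \prod_i\dim Kh(K_i;\mathbb Q).$$
Under the hypothesis of (2), both inequalities are equalities, so no $Kh(K_i;\mathbb Z)$ has 2-torsion. By Theorem 2.3 each $K_i$ is an unknot. Hence $\dim Kh(L;\mathbb F_2)=2^\ell$, and Theorem 2.4 applies. ∎

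**Lemma 3.5.** *The complex $\mathcal C(\overline L)$ is isomorphic to the graded dual $\operatorname{Hom}_S(\mathcal C(L),S)$, with $x_i$ corresponding to its transpose.*

*Proof.* Under the Frobenius pairing, $m$ and $\Delta$ are adjoint and $X$ is self-adjoint. Transposition exchanges $\theta_c\wedge\,\cdot\,$ and $\iota_c$. Conjugation by $\prod_c(\theta_c\wedge\,\cdot\,+\iota_c)$ exchanges them back, up to a common sign, and replaces each $I$ by its complement. Up to the overall sign of the differential, the result is the complex of the diagram with all crossings changed. ∎

### 3.3. The transferred differential

Let $\Lambda$ be $\mathbb Z$ or $\mathbb Z_{(2)}$, and suppose that $V=Kh(L;\Lambda)$ is free. Then $C\otimes\Lambda$ is the direct sum of $V$ and a contractible complex. Let $j$ be the inclusion of $V$, $\pi$ the projection to $V$, and $k$ a contraction of the other summand. We choose them to be homogeneous, with $j\pi-1=[d,k]$ and $k^2=0$.

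Put $\eta=\sum y_i\xi_i$. The homological perturbation lemma gives a differential
$$\delta=\sum_{a\ge0}\pi\eta(k\eta)^a j$$
on $V\otimes S$. It also gives mutually inverse $S$-linear homotopy equivalences
$$J=\sum_{a\ge0}(k\eta)^aj,\qquad P=\sum_{a\ge0}\pi(\eta k)^a$$
between $(V\otimes S,\delta)$ and $\mathcal C(L)\otimes\Lambda$. The sums are finite, since $k$ and the $\xi_i$ lower the homological grading of $C$.

We write $\delta=\sum_\alpha y^\alpha\delta_\alpha$ with $\delta_\alpha\in\operatorname{End}(V)$, and we let $\delta_r$ be the sum of the terms with $|\alpha|=r$. There is no constant term. If $|\alpha|=r$, then $\delta_\alpha$ has bidegree $(1-2r,-2r)$.

## 4. Torsion in the deformed complexes

### 4.1. The operators $\nabla_i$

Travel once around $K_i$, starting from the chosen edge. Let $e_0,e_1,\dots,e_N=e_0$ be the edges in order, and let $\chi_a$ be the map for the passage from $e_{a-1}$ to $e_a$. Define
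$$G_i=\sum_{1\le a<b\le N}\chi_a\chi_b,\qquad \nabla_i=2x_i\,\partial_i-G_i,\qquad\text{where }\partial_i=\frac{\partial}{\partial y_i}.$$

**Lemma 4.1.** *We have $[d,G_i]=-2x_i\xi_i$. The map $\nabla_i$ commutes with $\mathcal D$ and with $x_i$, and $[\nabla_i,y_i]=2x_i$.*

*Proof.* Write $z_a=x_{e_a}$, so that $z_0=z_N=x_i$. The first identity of (3.1) gives
$$
\begin{aligned}
[d,G_i]&=\sum_{a<b}\big((z_a-z_{a-1})\chi_b-(z_b-z_{b-1})\chi_a\big)\\
&=\sum_b(z_{b-1}-z_0)\chi_b-\sum_a(z_N-z_a)\chi_a\\
&=\sum_a(z_{a-1}+z_a)\chi_a-2x_i\xi_i .
\end{aligned}
$$
The last sum vanishes by the second identity of (3.1).

Since $G_i$ is an even polynomial in the $h_c$, it commutes with every $\xi_j$. Thus
$$[\mathcal D,G_i]=-2x_i\xi_i=[\mathcal D,\,2x_i\partial_i],$$
and $[\mathcal D,\nabla_i]=0$. The other two statements are immediate. ∎

This identity already produces torsion at order zero whenever the first link splitting differential is nonzero modulo 2.

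**Corollary 4.2.** *The number of $\mathbb Z/2$ summands of $Kh(L;\mathbb Z)$ is at least one quarter of the rank of $\xi_i$ on $Kh(L;\mathbb F_2)$.*

*Proof.* The number in question is the rank of the Bockstein $\beta$ on $Kh(L;\mathbb F_2)$. By Lemma 4.1, $G_i$ acts on this group and $\beta G_i+G_i\beta=x_i\xi_i$. So $2\operatorname{rank}\beta\ge\operatorname{rank}(x_i\xi_i)$. The image of $\xi_i$ is preserved by $x_i$ and $\nu$, so Lemma 2.2 gives $\operatorname{rank}(x_i\xi_i)=\frac12\operatorname{rank}\xi_i$. ∎

### 4.2. The first nonzero differential

In this subsection we assume that $V=Kh(L;\mathbb Z_{(2)})$ is free and that $\delta\neq0$. Let $r\geq1$ be the least index with $\delta_r\neq0$.

**Lemma 4.3.** *Let $|\alpha|=r$. Then $\delta_\alpha$ commutes with every $x_i$. If $\alpha_i>0$, then $x_i\delta_\alpha=0$.*

*Proof.* The map $\tilde x_i=Px_iJ$ is an $S$-linear chain map of $V\otimes S$, whose constant term is the action of $x_i$ on $V$. The degree $r$ part of the equation $\tilde x_i\delta=\delta\tilde x_i$ gives the first claim.

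By Lemma 4.1, $P\nabla_iJ$ is also a chain map. The Leibniz rule gives
$$P\nabla_iJ=2\tilde x_i\,\partial_i+B,\qquad B=2Px_i(\partial_iJ)-PG_iJ,$$
where $\partial_iJ$ is the entrywise derivative. The map $B$ is $S$-linear, so it is a matrix of polynomials. Since $P\nabla_iJ$ and $\tilde x_i$ both commute with $\delta$, we obtain
$$2\tilde x_i\,(\partial_i\delta)=\delta B-B\delta .$$

Every term on the right has degree at least $r$ in the $y$ variables. The degree $r-1$ part of the equation is therefore
$$2x_i(\partial_i\delta_r)=0 .$$
This says that $2\alpha_i\,x_i\delta_\alpha=0$ whenever $|\alpha|=r$. The second claim follows because $V$ is torsion-free. ∎

*Proof of Theorem 1.3.* Reduce modulo 2. The map $P\nu J$ is an $S$-linear chain map of $V\otimes S\otimes\mathbb F_2$. Its constant term is the action of $\nu$ on $V\otimes\mathbb F_2=Kh(L;\mathbb F_2)$. Taking degree $r$ parts shows that $\nu$ commutes with $\delta_\alpha$ modulo 2 whenever $|\alpha|=r$.

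Given such an $\alpha$, choose $i$ with $\alpha_i>0$. Lemmas 2.2 and 4.3 give
$$\delta_\alpha\equiv(x_i\nu+\nu x_i)\delta_\alpha\equiv(x_i\delta_\alpha)\nu+\nu(x_i\delta_\alpha)\equiv0\pmod 2 .$$
Hence $\delta_r$ is divisible by 2. ∎

We next bound $r$.

**Lemma 4.4.** *We have $r\le w(L)-2$.*

*Proof.* Work over $\mathbb Q$. Choose $\alpha$ with $|\alpha|=r$ and a homogeneous $v$ with $\delta_\alpha v\neq0$. Choose $i$ with $\alpha_i>0$. By Lemma 3.2, $\ker x_i=\operatorname{im}x_i$.

Since $\delta_\alpha x_i=0$, the element $v$ is not in the image of $x_i$, and so $x_iv\neq0$. Since $x_i\delta_\alpha v=0$, we have $\delta_\alpha v=x_iv'$ for some homogeneous $v'\neq0$.

The map $x_i$ lowers $q-2t$ by $2$, and $\delta_\alpha$ raises it by $2r-2$. The values of $q-2t$ on $v'$ and on $x_iv$ therefore differ by $2r+2$. Hence $w(L)\ge r+2$. ∎

**Lemma 4.5.** *We have $r\le\operatorname{sp}(L)$.*

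*Proof.* Work over $\mathbb Q$. Put $s=\operatorname{sp}(L)$ and $W=Kh(L_0;\mathbb Q)$. Since $\delta\ne0$, Corollary 3.4(1) over $\mathbb Q(y_1,\dots,y_\ell)$ shows that $\operatorname{rank}V>\dim W$.

The complex $\mathcal C(L_0)\otimes\mathbb Q$ is homotopy equivalent to $W\otimes S$ with zero differential. So Lemma 3.3 provides polynomial matrices $f$, $g$ and $u$ with
$$gf=\Pi+\delta u+u\delta,$$
where $gf$ factors through $W\otimes S$.

Suppose that $r>s$, and substitute $y_i=iT$ for a new variable $T$. The right side becomes $cT^s\cdot\mathrm{id}+O(T^{s+1})$ with $c\neq0$. This matrix is invertible over $\mathbb Q(T)$, so $\operatorname{rank}V\le\dim W$. This is a contradiction. ∎

**Remark 4.6.** The existence of $\nabla_i$ and $\nu$ does not force $\delta$ to vanish. Consider the free module over $\mathbb Z[x,y]/(x^2)$ on generators $a,b,c$, with
$$\delta a=y^2b+4xy\,c,\qquad \delta b=\delta c=0.$$
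Extend $2x\,\partial/\partial y$ to this module by $\nabla a=\nabla b=0$ and $\nabla c=-b$. Then $\nabla$ commutes with $\delta$, and $\partial/\partial x$ commutes with $\delta$ modulo 2. The homology is torsion-free at order zero and has 2-torsion at order one. A proof of Conjecture 1.1 must show that this behavior does not occur for a link.

### 4.3. Links with two components

*Proof of Theorem 1.5.* If $L$ is the unlink or a Hopf link, then $Kh(L;\mathbb Z)$ is free of rank 4. Corollary 3.4(1) forces $\delta=0$, so $yKh(L)$ is free. The same holds for $\overline L$.

Conversely, suppose that neither $yKh(L)$ nor $yKh(\overline L)$ has 2-torsion. Write $x=x_1$ and $\nabla=\nabla_1$. In this proof, subscripts on modules refer to the grading $q-t$. In this grading $y$ has degree $0$, the differential has degree $-1$, and $x$ has degree $-2$. Thus $C[y]$ is a bounded complex of finitely generated free $\mathbb Z[y]$-modules.

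Let $M=yKh(L)\otimes\mathbb Q$, let $T$ be its $\mathbb Q[y]$-torsion submodule, and let $F=M/T$. Define $\overline M$, $\overline T$ and $\overline F$ in the same way for $\overline L$. The space $T$ is finite-dimensional. Since $y$ raises $t$, it acts nilpotently on $T$.

*Step 1: $T$ is free over $\mathbb Q[x]/(x^2)$.* By Lemma 3.2, $\mathsf h(M)=\mathsf h(\overline M)=0$. The connecting homomorphisms therefore give
$$\mathsf h(F)_j\cong\mathsf h(T)_{j-2},\qquad \mathsf h(\overline F)_j\cong\mathsf h(\overline T)_{j-2}.$$
By Lemma 3.5 and the universal coefficient theorem,
$$\overline F_{-j}\cong\operatorname{Hom}(F_j,\mathbb Q[y]),\qquad \overline T_{-j-1}\cong\operatorname{Ext}^1(T_j,\mathbb Q[y])\cong\operatorname{Hom}_{\mathbb Q}(T_j,\mathbb Q).$$
These isomorphisms are natural, so they respect $x$. The second gives
$$\dim\mathsf h(\overline T)_{-j-1}=\dim\mathsf h(T)_j .$$

Now $(F,x)$ is a complex of free $\mathbb Q[y]$-modules, with differential of degree $-2$ and finite-dimensional homology. The universal coefficient theorem for this complex gives
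$$\dim\mathsf h(\overline F)_{-j-2}=\dim\mathsf h(F)_j .$$
Combining these equalities,
$$\dim\mathsf h(T)_{j-2}=\dim\mathsf h(F)_j=\dim\mathsf h(\overline F)_{-j-2}=\dim\mathsf h(\overline T)_{-j-4}=\dim\mathsf h(T)_{j+3}.$$
The function $j\mapsto\dim\mathsf h(T)_j$ is thus periodic and has finite support. Hence $\mathsf h(T)=0$.

*Step 2: $T=0$.* If $y^nv=0$, then
$$y^{n+1}\nabla v=\nabla(y^{n+1}v)-2(n+1)xy^nv=0 .$$
So $\nabla$ preserves $T$. Both $\nabla$ and $y$ are $\mathbb Q[x]/(x^2)$-linear endomorphisms of the free module $T$, and $[\nabla,y]=2x$. Taking traces over $\mathbb Q[x]/(x^2)$ gives $2x\cdot\operatorname{rank}T=0$. Hence $T=0$, and also $\overline T=0$.

*Step 3: passing to $\mathbb F_2$.* Let $\mathcal O$ be the localization of $\mathbb Z[y]$ at $(2,y)$, a regular local ring of dimension two. The module $yKh(L)\otimes\mathbb Z_{(2)}$ embeds in $M$, which is free over $\mathbb Q[y]$ by Step 2. So the homology of $C\otimes\mathcal O$ is torsion-free over $\mathcal O$. By the same argument for $\overline L$, so is the homology of the dual complex.

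Replace $C\otimes\mathcal O$ by a homotopy equivalent finite free complex $N$ whose differential has entries in the maximal ideal. The total rank of $N$ is $\dim Kh(L;\mathbb F_2)$. We claim that the differential of $N$ is zero.

If not, let $j$ be the least index for which $N_{j+1}\to N_j$ is nonzero, and let $Z\subset N_j$ be the image. Then $N_j/Z=H_j(N)$ is torsion-free. It therefore embeds in a free module and has projective dimension at most one. So $Z$ is free, and the two-term complex $Z\to N_j$ is a direct summand of $N$.

The cokernel of the dual map $N_j^*\to Z^*$ is nonzero, by Nakayama's lemma. It is a torsion module, since $Z\to N_j$ is injective. But it is also a summand of the homology of $N^*$. This contradiction proves the claim.

Extending scalars to $\mathbb Q(y)$ and using Corollary 3.4(1), we find
$$\dim Kh(L;\mathbb F_2)=\dim Kh(K_1;\mathbb Q)\cdot\dim Kh(K_2;\mathbb Q).$$
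By Corollary 3.4(2), $L$ is a forest of unknots. Having two components, it is the unlink or a Hopf link. ∎

### 4.4. Arbitrary links

*Proof of Theorem 1.2 and Corollary 1.4.* Suppose $L$ is a forest of unknots. Then $Kh(L;\mathbb Z)$ is free of rank $2^\ell$, so Section 3.3 applies with $\Lambda=\mathbb Z$. By Corollary 3.4(1), the homology of $\delta$ over $\mathbb Q(y_1,\dots,y_\ell)$ also has dimension $2^\ell$. Hence $\delta=0$, and
$$Kh_{(n)}(L)\cong Kh(L;\mathbb Z)\otimes S/\mathfrak m^{n+1}$$
is free abelian.

Now suppose that $L$ is not a forest of unknots and that $Kh(L;\mathbb Z)$ has no 2-torsion. Apply Section 3.3 with $\Lambda=\mathbb Z_{(2)}$. If $\delta$ were zero, Corollary 3.4(1) would give
$$\dim Kh(L;\mathbb F_2)=\operatorname{rank}V=\prod_i\dim Kh(K_i;\mathbb Q),$$
contradicting Corollary 3.4(2). So there is a first nonzero term $\delta_r$. By Theorem 1.3 it vanishes modulo 2. This proves Corollary 1.4.

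By Lemmas 4.4 and 4.5, $r\le\min\{\operatorname{sp}(L),w(L)-2\}$. The group $Kh_{(r)}(L)\otimes\mathbb Z_{(2)}$ is the homology of the finite free complex
$$\big(V\otimes S/\mathfrak m^{r+1},\ \delta_r\big).$$
Its differential is nonzero over $\mathbb Q$ and zero over $\mathbb F_2$. So its homology has larger dimension over $\mathbb F_2$ than over $\mathbb Q$. By the universal coefficient theorem, $Kh_{(r)}(L)$ has 2-torsion. ∎
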